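\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\nul}{\text{\o}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title{Near-feasible stable matching with couples beyond responsive preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A market with couples may have no stable matching, but a constant change in each hospital's capacity restores stability when hospitals have responsive preferences. This paper asks whether the same is true when hospitals care about the composition of their staff. We show that it is true for all gross substitutes valuations, with four additional teams per hospital for couples and $4k-4$ for families of size $k$. We also show that it is false for substitutable preferences: no constant suffices, even if only one hospital is not responsive. As an application, we obtain an approximate kernel theorem for any number of ordered matroids.
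\end{abstract}

\section{Introduction}

Clearinghouses for doctors and hospitals aim at stable matchings, in which no group of participants would rather contract privately. When every doctor applies alone, stable matchings exist for all substitutable preferences of hospitals (\citealp{KC82}, \citealp{RS90}). Couples destroy this guarantee, because two jobs in the same city are complements for a couple. Consider a couple $(c,c')$, a single doctor $d$, and two hospitals $h$ and $g$, where $\nul$ denotes unemployment.
\begin{equation}\label{intro}
\begin{aligned}
(c,c')&:\ (h,g)\succ(\nul,h)\succ(\nul,\nul) &\qquad h&:\ \text{one post for } c\succ d,\text{ and one for } c'\\
d&:\ h\succ g\succ\nul &\qquad g&:\ \text{one post for } d\succ c'
\end{aligned}
\end{equation}
The couple can always obtain $(\nul,h)$. If it settles for this option, then $d$ works at $h$, the post at $g$ is vacant, and the couple blocks with $(h,g)$. If the couple obtains $(h,g)$, then $d$ is unemployed and blocks with $g$. Hence, no matching is stable.

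A second post at $g$ resolves this example. \citet{NV18} proved that such a repair is always available: every market with couples has a stable matching after each capacity is changed by at most two. Their theorem assumes that hospitals have \textbf{responsive preferences}.
\begin{equation}\label{resp}
\text{\emph{A hospital ranks doctors on one list and fills its capacity from the top.}}
\end{equation}
This assumption excludes a hospital that needs a mix of skills, or whose value for a doctor depends on who else is hired. Markets without couples accommodate such hospitals easily. To our knowledge, it has remained open whether near-feasible stable matchings with couples survive when (\ref{resp}) is replaced by a general substitutes condition.

We answer this question for the two classical substitutes conditions. To give a meaning to capacity, we describe hospitals as follows.
\begin{equation}\label{units}
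\text{\emph{A hospital runs $q$ identical units, each of which hires a team of doctors.}}
\end{equation}
Units may be shifts or sites. Responsive preferences are the case in which a unit wants one doctor, and $q=1$ allows any valuation for the whole hospital. A matching is stable with \emph{slack} $s$ if each hospital can staff its $q$ units, needs at most $s$ further teams to use all of its doctors, and has no team that wants to take part in a block.

Our first result is positive. If units have \textbf{gross substitutes} valuations and families have at most $k$ members, then slack $4k-4$ suffices. This bound does not depend on the size of the market, the number of units, or the size of a team. For couples it equals four, so the number of teams stays within two of a target value. This is the tolerance of \citet{NV18}, now on a much larger domain.

Our second result is negative. If units only have \textbf{substitutable} preferences, then no constant slack suffices. We construct markets with $n$ doctors that require slack of order $\log n$. In these markets, all valuations are submodular and all hospitals but one are responsive. Thus, two conditions that both guarantee stability for single doctors have different consequences when couples are present.

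The positive result also has a combinatorial application. Two ordered matroids always have a kernel (\citealp{F03}), whereas three may not. We show that any $k$ ordered matroids have a dominating set that splits into $4k-3$ independent sets in each matroid. See Section \ref{Sec_app}.

\subsection{Related literature}

The closest work is \citet{NV18}, who round a fractional stable matching obtained from the lemma of \citet{S67}. Fractional stable matchings of this kind were studied by \citet{AF03} and \citet{BFI16}. The method has been extended to proportionality constraints (\citealp{NV19}) and to multidimensional knapsack constraints (\citealp{NNT21}). In these papers, the perturbed object is an explicit list of linear constraints. Recent uses of fractional solutions and rounding include kidney exchange (\citealp{CN26}) and schools that aggregate several rankings (\citealp{SNL26}). \citet{C26} showed that finding a near-feasible stable matching with couples is PPAD-hard. Our results concern existence only.

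Gross substitutes valuations coincide with M$^\natural$-concave functions (\citealp{FY03}). They have been used in two-sided matching without couples by \citet{FT07} and \citet{KTY18}, among others. Our contribution is to combine them with complementarities on the doctors' side.

Our proofs build on several known techniques. Stable matchings of markets with divisible agents were obtained by fixed-point arguments in \citet{CKK19}. Like \citet{NV18} and \citet{H22}, we use the observation that a fractional matching stays stable when weight is moved among the bundles that it already uses. The counting argument in our rounding goes back to \citet{BF81}, and the linear dependence that sharpens it also appears in \citet{NV18}. The idea of repeatedly splitting a matroid along a face of its polytope is the iterative refinement of \citet{LOSZ20}. They use it to find approximately independent sets. We need the rounded solution to be approximately independent and to contain many disjoint bases at the same time. Our counterexample uses Hoffman's binary tree from discrepancy theory; see Chapter 4 of \citet{M99}.

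Section \ref{Sec_M} describes the model, Section \ref{Sec_result} states the two main theorems, and Section \ref{Sec_app} treats ordered matroids. The Appendix contains the proofs of the main theorems.

\section{Model}\label{Sec_M}

There is a finite set $H$ of hospitals and a finite set $D$ of doctors. The doctors are partitioned into \textbf{families}. A single doctor is a family of size one, and a couple is a family of size two. An \textbf{option} of family $f$ is a map $a:f\to H\cup\{\nul\}$. Each family $f$ has a set $A_f$ of acceptable options and a strict preference $\succ_f$ over $A_f$. The option that leaves all members unemployed belongs to $A_f$ and is ranked last. Let $A$ be the disjoint union of the sets $A_f$.

A \textbf{matching} $\mu$ selects an option $\mu(f)\in A_f$ for each family $f$. Let $\mu(h)$ be the set of doctors whom the selected options send to hospital $h$.

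Each hospital $h$ has $q_h\geq1$ identical units. A unit has a valuation $v_h:2^D\to\mathbb{R}\cup\{-\infty\}$ with $v_h(\emptyset)=0$, where the value $-\infty$ marks an infeasible set. We write $X+d$ and $X-d$ for adding and removing an element. A set $T\subseteq D$ is a \textbf{team} for $h$ if $v_h(T)\geq v_h(T')$ for all $T'\subseteq T$. The empty set is a team. A team $T$ \textbf{rejects} a doctor $d\notin T$ if $v_h(T)\geq v_h(T')$ for all $T'\subseteq T+d$. That is, a unit staffed by $T$ cannot gain by hiring $d$, even if it may dismiss some of its members.

\begin{definition}\label{def_stable}
Let $s\geq0$ be an integer. An \textbf{$s$-plan} for $h$ at $\mu$ is a list of $q_h+s$ teams whose union is $\mu(h)$ and whose first $q_h$ teams are pairwise disjoint. A matching $\mu$ is \textbf{$s$-stable} if the hospitals have $s$-plans with the following property. For every family $f$ and every option $a\succ_f\mu(f)$, there is a member $d\in f$ with $h=a(d)\in H$ such that $d\notin\mu(h)$ and every team in the plan of $h$ rejects $d$.\footnote{An applicant is compared with the hospital's current staff. We let a family block whenever each of its newly placed members is wanted by some team. Thus, an $s$-stable matching is also immune to blocks in which two members must be wanted jointly.}
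\end{definition}

When $s=0$, each hospital divides its doctors among its $q_h$ units and no family can block. When $s>0$, a hospital may use $s$ additional teams. These teams may share members with other teams, but they are subject to the same test: they must also reject the would-be blockers. We call $s$ the \textbf{slack}.

We consider two conditions on valuations.

\begin{definition}
A valuation $v$ satisfies \textbf{gross substitutes} if, for all sets $X,Y$ of finite value and all $d\in X\setminus Y$, either
\begin{equation}\label{ex1}
v(X)+v(Y)\leq v(X-d)+v(Y+d),
\end{equation}
or there is $d'\in Y\setminus X$ such that
\begin{equation}\label{ex2}
v(X)+v(Y)\leq v(X-d+d')+v(Y+d-d').
\end{equation}
\end{definition}

This is the exchange form of the condition of \citet{KC82}; see \citet{FY03} and \citet{M03}. It covers unit demand, assignment valuations, concave functions of head counts in nested categories, and additive valuations restricted to the independent sets of any matroid.

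\begin{definition}
A valuation $v$ is \textbf{substitutable} if every set $X$ has a unique best subset $Ch(X)$, and $d\in Ch(X)$ implies $d\in Ch(Y)$ whenever $d\in Y\subseteq X$.
\end{definition}

A gross substitutes valuation with unique best subsets is substitutable. The converse fails.

\section{Result}\label{Sec_result}

Section \ref{Sec_exist} states the existence theorem, and Section \ref{Sec_resp} compares it with the responsive case. Section \ref{Sec_sketch} outlines its proof. Section \ref{Sec_sub} shows that the theorem does not extend to substitutable valuations.

\subsection{Existence theorem}\label{Sec_exist}

\begin{theorem}\label{thm_exist}
If all valuations satisfy gross substitutes and every family has at most $k$ members, then there is a $(4k-4)$-stable matching.
\end{theorem}

For $k=1$ the slack is zero, as in the classical theory. For couples the slack is four. If every hospital has at least three units, we may apply the theorem with $q_h-2$ in place of $q_h$. Each hospital then has $q_h-2$ disjoint teams, and $q_h+2$ teams cover its staff.

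One might hope for more, namely exact stability after replacing each $q_h$ by a nearby positive integer. This is impossible on our domain, which explains the form of Definition \ref{def_stable}.

\begin{remark}
Fix $N$. For each pair $(i,j)\in\{1,\ldots,N\}^2$, take a copy of market (\ref{intro}). Add to it $i-1$ singles who accept only $h$ and are ranked above $c$ for her post, and $j-1$ singles who accept only $g$ and are ranked above $d$ there. This copy has no $0$-stable matching when $h$ has $i$ units and $g$ has $j$ units. Now merge all copies of $h$ into one hospital by adding their valuations, and do the same for $g$. Both valuations are sums of unit-demand valuations on disjoint sets, so they satisfy gross substitutes. No choice of between $1$ and $N$ units for the two hospitals admits a $0$-stable matching. Different parts of one hospital may therefore need different adjustments.
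\end{remark}

\subsection{Relation to responsive preferences}\label{Sec_resp}

Suppose that a unit of $h$ can hire at most one doctor. Let acceptable doctors have distinct positive values, and let the other doctors have negative values. Then $h$ is a responsive hospital with capacity $q_h$, and each team is empty or consists of one acceptable doctor.

Let $\mu$ be $s$-stable, and set $q'_h=\max\{q_h,|\mu(h)|\}$. We have $q_h\leq q'_h\leq q_h+s$. Suppose that all teams in the plan of $h$ reject an acceptable doctor $d$. Then no team is empty, so $|\mu(h)|=q'_h$. Moreover, every doctor in $\mu(h)$ is preferred to $d$, because she forms one of the teams. Hence, $\mu$ is stable in the usual sense under the capacities $q'_h$.

Theorem \ref{thm_exist} thus contains the bound of \citet{NV18} on each hospital's capacity, for capacities of at least three. They also bound the change in total capacity, which we do not study.

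\subsection{Sketch of the proof}\label{Sec_sketch}

The proof has two steps.

(i) We let families randomize over options and let units randomize over teams. A fixed-point argument gives a nonnegative shadow price for each way of placing a doctor at a hospital. Every team in use is demanded at these prices. Whenever a family prefers an option to one that it uses, the better option contains a placement with price zero. A demanded team has no reason to accept such a placement, since it could already have had it for free. Stability therefore survives any rounding in which families keep to the options they use and hospitals keep to demanded teams.

(ii) Under gross substitutes, the demanded teams of a hospital are described by the bases of a matroid. The base polytope may have exponentially many facets, so we cannot afford to preserve its constraints one by one. Instead, we split the matroid into connected blocks so that the current point is in the relative interior of each block's polytope. Locally, each block imposes a single equation, and each placement appears in exactly one block. If these equations leave no direction in which to move, then some block has at most $2k-1$ fractional elements, and we stop enforcing it. This damages at most $2k-2$ bases of the block and creates at most $2k-2$ surplus elements.

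A hospital may have many damaged blocks. Their errors do not add up, because one team is assembled by choosing a base in every block independently. This is why the slack does not depend on the size of a team.

\subsection{Substitutable preferences}\label{Sec_sub}

We prove the negative result for a weaker notion of stability. It ignores the additional teams when checking for blocks, and it lets a hospital regroup its doctors for each applicant.

\begin{definition}\label{def_weak}
A matching $\mu$ is \textbf{weakly $s$-stable} if the following conditions hold.
\begin{description}
\item[(i)] Each $\mu(h)$ is a union of $q_h+s$ teams.
\item[(ii)] For every family $f$ and every $a\succ_f\mu(f)$, there is $d\in f$ with $h=a(d)\in H$ such that $d\notin\mu(h)$ and some $q_h$ pairwise disjoint teams contained in $\mu(h)$ all reject $d$.
\end{description}
\end{definition}

Every $s$-stable matching is weakly $s$-stable. So is every matching that becomes $0$-stable after each hospital receives at most $s$ additional units.

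\begin{theorem}\label{thm_sub}
For every $s\geq0$, there is a market with $2^{O(s+1)}$ doctors, all singles or members of couples, that has no weakly $s$-stable matching. All its valuations are substitutable and submodular, and all hospitals but one are responsive.
\end{theorem}

The exceptional hospital arranges its applicants on a binary tree, and a unit has no use for a doctor once it employs somebody above her. At each node, an odd number of couples divide themselves between the two outgoing edges. Following the majority at every node gives a heavily loaded path, and following the minority gives a lightly loaded path. Single doctors transmit the load of a path to the last node at which the path turns left. There, a heavy path drives the couples away from the left edge, while a light path draws them to it. Either effect contradicts the way in which the path was chosen.

Two questions remain. We do not know the smallest slack that works for couples under gross substitutes. Also, the exceptional hospital in Theorem \ref{thm_sub} violates the law of aggregate demand when $s\geq1$. We do not know whether this law together with substitutability gives a constant slack.

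\section{Application}\label{Sec_app}

An \textbf{ordered matroid} is a matroid together with a linear order on its ground set. Consider ordered matroids $(M_1,>_1),\ldots,(M_k,>_k)$ on a common finite set $U$. A set $S\subseteq U$ is \textbf{dominating} if, for every $u\in U\setminus S$, there is $i$ such that $\{w\in S: w>_iu\}$ spans $u$ in $M_i$. A \textbf{kernel} is a dominating set that is independent in every $M_i$.

\citet{F03} proved that two ordered matroids always have a kernel, which generalizes the stable marriage theorem. Three may have none. For example, let $U=\mathbb{Z}_3$, and let the only circuit of $M_i$ be $\{i,i+1\}$, with $i>_ii+1$. A common independent set has at most one element, and no such set is dominating. Theorem \ref{thm_exist} shows that a bounded relaxation of independence is enough.

\begin{theorem}\label{thm_matroid}
Any $k$ ordered matroids on a finite set have a dominating set $S$ that, for each $i$, is a union of $4k-3$ independent sets of $M_i$.
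\end{theorem}

\begin{proof}
Create a hospital with one unit for each matroid. For each $u\in U$, create a family with $k$ members. Its only option other than unemployment sends its $i$-th member to hospital $i$, and we identify this member with $u$. Choose positive weights $w_i$ that increase strictly along $>_i$. Let $v_i(X)$ be the total weight of $X$ if $X$ is an independent set of $M_i$, and $-\infty$ otherwise. These valuations satisfy gross substitutes, and the teams of hospital $i$ are the independent sets of $M_i$.

Let $S$ be the set of employed families in a $(4k-4)$-stable matching. The plan of hospital $i$ covers $S$ by $4k-3$ independent sets. If $u\notin S$, then a team $T\subseteq S$ of some hospital $i$ rejects $u$. The set $T+u$ is dependent, since otherwise adding $u$ would raise the value. Every other element of its unique circuit is above $u$, since otherwise an exchange would raise the value. Hence, $u$ is spanned by elements of $S$ that are above it in $>_i$.
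\end{proof}

By intersecting the $k$ covers, we can split $S$ into at most $(4k-3)^k$ sets that are independent in all $k$ matroids. This is the matroid analogue of the conjecture of \citet{SSW82} on unions of $k$ partial orders; see \citet{BLT19} for its statement and for the case in which every two elements are comparable.

\section{Appendix}

For a vector $y$ and a set $X$, we write $y(X)=\sum_{e\in X}y_e$. The indicator vector of $X$ is $\mathbf{1}_X$. The \textbf{base polytope} $P(M)$ of a matroid $M$ is the convex hull of the indicator vectors of its bases. We use the following known results.

\begin{fact}[\citealp{T85}, \citealp{M03}]\label{fact_gs}
Let $u$ be a gross substitutes valuation on a finite set $E$, and let $p\in\mathbb{R}^E$. Let $Z$ be disjoint from $E$ with $|Z|=|E|$. Consider the sets $B\subseteq E\cup Z$ of size $|E|$ for which $B\cap E$ maximizes $u(X)-p(X)$ over $X\subseteq E$. These sets are the bases of a matroid.
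\end{fact}

\begin{fact}[\citealp{E70}, \citealp{S03}]\label{fact_poly}
Let $M$ be a matroid of rank $r$ on $K$, and let $n$ be a positive integer.
\begin{description}
\item[(a)] Every nonempty face of $P(M)$ is the base polytope of a matroid on $K$ whose bases are bases of $M$.
\item[(b)] $P(M)$ is the product of the base polytopes of the connected components of $M$. If $M$ is connected, then the affine hull of $P(M)$ is $\{y: y(K)=r\}$.
\item[(c)] For every $y\in nP(M)$, there is an integer vector $w\in nP(M)$ with $\lfloor y\rfloor\leq w\leq\lceil y\rceil$.
\item[(d)] Every integer vector in $nP(M)$ is the sum of the indicator vectors of $n$ bases.
\end{description}
\end{fact}

Throughout Sections \ref{Sec_pos}--\ref{proof_exist}, we assume the hypotheses of Theorem \ref{thm_exist} and set
\[
\Delta=2k-2,\qquad n_h=q_h+\Delta.
\]

\subsection{Positions}\label{Sec_pos}

Several options of a family may send the same doctor to the same hospital. We distinguish between them and break the resulting ties according to the family's preference. A \textbf{position} is a pair $e=(d,a)$ with $d\in f$, $a\in A_f$, and $a(d)\in H$. Write $\pi(e)=d$ for its doctor and $a_e=a$ for its option. Let $E_h$ be the set of positions with $a(d)=h$, and let $E=\bigcup_hE_h$. Each option has at most $k$ positions.

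Choose $\gamma>0$ such that any two distinct finite values of any one valuation $v_h$ differ by at least $\gamma$. If $a_e$ is the $i$-th best option of its family, let $\beta_e=\gamma/(i(|D|+1))$. For $X\subseteq E_h$, define
\[
u_h(X)=\begin{cases}v_h(\pi(X))+\beta(X)&\text{if $\pi$ is injective on $X$,}\\ -\infty&\text{otherwise.}\end{cases}
\]
Whenever $\pi$ is injective on $X$, we have $0\leq\beta(X)<\gamma$.

\begin{lemma}\label{lma_pos}
Each $u_h$ satisfies gross substitutes.
\end{lemma}

\begin{proof}
The terms involving $\beta$ cancel in (\ref{ex1}) and (\ref{ex2}). Take $X,Y$ of finite value and $e\in X\setminus Y$, and let $d=\pi(e)$. If $d=\pi(e')$ for some $e'\in Y$, then $e'\notin X$. Exchanging $e$ and $e'$ changes neither $\pi(X)$ nor $\pi(Y)$, so (\ref{ex2}) holds with equality.

Otherwise, $d\in\pi(X)\setminus\pi(Y)$, and we apply the exchange property of $v_h$. If it gives (\ref{ex1}), we move $e$ from $X$ to $Y$. If it gives (\ref{ex2}) with $d'\in\pi(Y)\setminus\pi(X)$, we exchange $e$ with the position of $d'$ in $Y$. In both cases, $\pi$ remains injective on the two sets, and the required inequality follows.
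\end{proof}

For $p\in\mathbb{R}^E$, let $\mathcal{D}_h(p)$ be the collection of sets $X\subseteq E_h$ that maximize $u_h(X)-p(X)$. Let $Q_h(p)=\conv\{\mathbf{1}_X:X\in\mathcal{D}_h(p)\}$.

\subsection{A market with divisible options}

\begin{lemma}\label{lma_frac}
There exist $x\in[0,1]^A$ and $p\in\mathbb{R}^E$ with $p\geq0$ such that the following hold.
\begin{description}
\item[(i)] $x(A_f)=1$ for every family $f$.
\item[(ii)] $(x_{a_e})_{e\in E_h}\in n_hQ_h(p)$ for every hospital $h$.
\item[(iii)] If $a\succ_fb$ and $x_b>0$, then $a$ has a position $e$ with $p_e=0$.
\end{description}
\end{lemma}

\begin{proof}
Taking $Y=\emptyset$ in the exchange property shows that $u_h(X-e)$ is finite whenever $u_h(X)$ is finite and $e\in X$. Choose $L>0$ greater than all the differences $u_h(X)-u_h(X-e)$ for such $X$ and $e$. A position with price $L$ then belongs to no demanded set.

For $a\in A_f$, define
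\[
r_a(x)=\max\Big\{0,\ 1-\sum_{b\succ_fa}x_b\Big\},\qquad m_a(p)=\min\{p_e:a_e=a\},
\]
with $m_a(p)=1$ if $a$ has no positions. Consider the compact convex set of triples $(x,y,p)$ with $x\in[0,1]^A$, $y\in\prod_h[0,n_h]^{E_h}$, and $p\in[-1,L]^E$. Map such a triple to the set of all $(x',y',p')$ that satisfy three conditions.
\begin{itemize}
\item For each option $a$, we have $x'_a=0$ if $m_a(p)<0$, $x'_a\in[0,r_a(x)]$ if $m_a(p)=0$, and $x'_a=r_a(x)$ if $m_a(p)>0$.
\item For each hospital $h$, we have $y'|_{E_h}\in n_hQ_h(p)$.
\item The vector $p'$ maximizes $\sum_ep'_e(y_e-x_{a_e})$ over $[-1,L]^E$.
\end{itemize}
This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem, it has a fixed point $(x,y,p)$.

If $y_e>x_{a_e}$, then $p_e=L$ and hence $y_e=0$, which is impossible. If $y_e<x_{a_e}$, then $p_e=-1$ and hence $x_{a_e}=0$, which is also impossible. Thus, $y_e=x_{a_e}$ for all $e$.

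Since $x_a\leq r_a(x)$, the partial sums of $x$ along a family's list never exceed one. The last option has no positions and takes the whole remainder. This proves (i). If $a\succ_fb$ and $x_b>0$, then $r_a(x)\geq x_a+x_b>x_a$, so $m_a(p)\leq0$.

Finally, let $p^+$ be the coordinatewise positive part of $p$. The preceding paragraph gives (iii) for $p^+$. If $p_e<0$, then $y_e=x_{a_e}=0$. Hence, $y|_{E_h}/n_h$ is a convex combination of indicator vectors of sets in $\mathcal{D}_h(p)$ that contain no position of negative price. Raising the negative prices to zero leaves the surplus of these sets unchanged and does not increase the surplus of any other set. They therefore belong to $\mathcal{D}_h(p^+)$, which proves (ii) for $p^+$.
\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lma_round}
Let $x$ and $p$ be as in Lemma \ref{lma_frac}. There is a matching $\mu$ with $x_{\mu(f)}>0$ for all $f$ that has the following property. Let $S$ be the set of positions of the options selected by $\mu$. For each $h$, there are sets $X_1,\ldots,X_{q_h+2\Delta}\in\mathcal{D}_h(p)$ whose union is $S\cap E_h$ and whose first $q_h$ members are pairwise disjoint.
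\end{lemma}

\begin{proof}
For each $h$, take a set $Z_h$ of $|E_h|$ new \emph{dummy} elements. By Lemma \ref{lma_pos} and Fact \ref{fact_gs}, there is a matroid $M_h$ on $E_h\cup Z_h$ whose bases are the sets $B$ of size $|E_h|$ with $B\cap E_h\in\mathcal{D}_h(p)$. Put $y_e=x_{a_e}$ for $e\in E$. By Lemma \ref{lma_frac}(ii), padding demanded sets with dummies extends $y$ to the dummies so that $y|_{E_h\cup Z_h}\in n_hP(M_h)$.

The \emph{variables} are the numbers $x_a$ and the dummy coordinates of $y$. We modify them step by step, always keeping $y_e=x_{a_e}$ and $x(A_f)=1$. A variable that is an integer is never changed, and a fractional variable never moves past an adjacent integer.

We also maintain a partition of each $E_h\cup Z_h$ into \emph{blocks}, with a matroid $N_K$ on each block $K$. Choosing one base from every block of $h$ will always give a base of $M_h$. Each block is \emph{open} or \emph{closed}. For an open block of $h$, we maintain
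\begin{equation}\label{inv}
y|_K\in n_hP(N_K).
\end{equation}
Initially, $E_h\cup Z_h$ is one open block with matroid $M_h$.

\medskip\noindent\textbf{Refining.} For each open block $K$ of each hospital $h$, take the smallest face of $P(N_K)$ that contains $y|_K/n_h$. By Fact \ref{fact_poly}(a), it is the base polytope of a matroid. Replace $K$ by the connected components of this matroid, all of which are open. This preserves the properties above. By Fact \ref{fact_poly}(b), each open block now has a connected matroid, and $y|_K/n_h$ lies in the relative interior of $P(N_K)$. We refine before each of the steps below.

Call an open block \emph{live} if it contains an element $e$ with $y_e\notin\mathbb{Z}$. Consider changes $\delta$ of the fractional variables, and write $\delta_e=\delta_{a_e}$ for a position $e$. We impose the homogeneous equations
\begin{equation}\label{system}
\begin{aligned}
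\delta(A_f)&=0&&\text{for each family $f$ with a fractional option,}\\
\delta(K)&=0&&\text{for each live block $K$.}
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Moving.} Suppose that (\ref{system}) has a nonzero solution. By Fact \ref{fact_poly}(b), a small move in this direction preserves (\ref{inv}). We move until a fractional variable becomes an integer or some open block reaches the relative boundary of its polytope. In the latter case, the next refinement splits this block, because a proper face has smaller dimension.

\medskip\noindent\textbf{Closing.} Suppose that some variable is fractional and that (\ref{system}) has only the zero solution. We claim that some live block has at most $2k-1$ fractional elements.

Assume that every live block has at least $2k$. Let each fractional option give $1/2$ to its family's equation. Let it also give, for each of its positions that lies in a live block, $1/(2k)$ to that block's equation. Let each fractional dummy in a live block give $1/(2k)$ to that block's equation. Every fractional variable gives at most one in total. Every equation receives at least one, since a family with a fractional option has at least two of them. Thus, there are at least as many fractional variables as equations.

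As the only solution is zero, the two numbers are equal and the equations are linearly independent. In particular, every fractional variable gives exactly one. It must then be an option with exactly $k$ positions, all in live blocks. But now the sum of the block equations is $k$ times the sum of the family equations, which contradicts linear independence. This proves the claim.

We close one live block with at most $2k-1$ fractional elements. Its matroid is not changed again, and (\ref{inv}) is no longer required for it.

\medskip\noindent\textbf{The outcome.} Each step makes a variable integral, leads to a split, or closes a block. The procedure therefore ends, with all variables integral. The final $x$ selects one option for each family, and this option had positive weight initially. Let $\mu$ be the resulting matching, and let $z$ be the final value of $y$. Then $z|_E=\mathbf{1}_S$.

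Fix a block $K$ of $h$. We show that $N_K$ has bases $B_1,\ldots,B_{q_h+2\Delta}$ such that
\begin{equation}\label{bases}
\sum_{j=1}^{q_h}\mathbf{1}_{B_j}\leq z|_K\qquad\text{and}\qquad\bigcup_{j=1}^{q_h+2\Delta}B_j=\supp(z|_K).
\end{equation}
If $K$ is open, Fact \ref{fact_poly}(d) writes $z|_K$ as a sum of $n_h=q_h+\Delta$ bases. We complete the list by repeating one of them.

Suppose that $K$ is closed. Let $y^0\in n_hP(N_K)$ be the value of $y|_K$ when it was closed, and let $J$ be the set of fractional coordinates of $y^0$. Thus, $1\leq|J|\leq\Delta+1$. By Fact \ref{fact_poly}(c) and (d), there is a vector $w$ between $\lfloor y^0\rfloor$ and $\lceil y^0\rceil$ that is a sum of $n_h$ bases. Since $w(K)=y^0(K)$, the vector $w$ rounds at least one coordinate in $J$ up and at least one down. The vector $z|_K$ also lies between $\lfloor y^0\rfloor$ and $\lceil y^0\rceil$. Hence, $w_e=z_e+1$ for at most $\Delta$ elements, $w_e=z_e-1$ for at most $\Delta$ elements, and $w_e=z_e$ for all others.

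For each $e$ with $w_e=z_e+1$, set aside one of the $n_h$ bases that contains $e$. At least $q_h$ bases remain, and their sum is at most $z|_K$. Call $q_h$ of them $B_1,\ldots,B_{q_h}$. Since $q_h\geq1$, the set $\supp(z|_K)$ contains a base. Therefore, each of its independent subsets extends to a base inside it.

Intersect each of the other $\Delta$ bases with $\supp(z|_K)$, and extend the result in this way. An element of $\supp(z|_K)$ that is still uncovered has $w_e=0$ and $z_e=1$. There are at most $\Delta$ such elements. Each has $y^0_e>0$, so it is not a loop, and it extends to a base inside $\supp(z|_K)$. After repeating bases if necessary, we obtain (\ref{bases}).

For each $j$, take the union of the $j$-th bases of all blocks of $h$. This is a base of $M_h$, so its intersection $X_j$ with $E_h$ belongs to $\mathcal{D}_h(p)$. Since $z|_E=\mathbf{1}_S$, the two parts of (\ref{bases}) give the required disjointness and union.
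\end{proof}

\subsection{Proof of Theorem \ref{thm_exist}}\label{proof_exist}

Take $x$ and $p$ from Lemma \ref{lma_frac}, and take $\mu$ and $S$ from Lemma \ref{lma_round}. Fix a hospital $h$ with its sets $X_j$, and put $T_j=\pi(X_j)$. Each doctor has at most one position in $S$. Thus, the sets $T_j$ have union $\mu(h)$, and the first $q_h$ of them are pairwise disjoint.

Let $E_h^0=\{e\in E_h:p_e=0\}$. If $X\subseteq X_j\cup E_h^0$, then $p(X)\leq p(X_j)$ because $p\geq0$. Since $X_j$ is demanded, we obtain
\begin{equation}\label{free}
u_h(X)\leq u_h(X_j)\qquad\text{for all }X\subseteq X_j\cup E_h^0.
\end{equation}
If $\pi$ is injective on such a set $X$, then $v_h(\pi(X))<v_h(T_j)+\gamma$. By the choice of $\gamma$, this implies
\begin{equation}\label{free2}
v_h(\pi(X))\leq v_h(T_j).
\end{equation}
Applying (\ref{free2}) to the subsets of $X_j$ shows that $T_j$ is a team. Since $2\Delta=4k-4$, the sets $T_j$ form a $(4k-4)$-plan.

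Now let $a\succ_f\mu(f)$. We have $x_{\mu(f)}>0$, so Lemma \ref{lma_frac}(iii) gives a position $e=(d,a)$ with $p_e=0$. Let $h=a(d)$.

Suppose that $d\in\mu(h)$. Then the position $e'=(d,\mu(f))$ belongs to some set $X_j$ of $h$. Since $\beta_e>\beta_{e'}$, we have $u_h(X_j-e'+e)>u_h(X_j)$, contradicting (\ref{free}). Hence, $d\notin\mu(h)$.

For each $j$, every subset of $T_j+d$ is the injective image under $\pi$ of a subset of $X_j+e$. By (\ref{free2}), the team $T_j$ rejects $d$. Therefore, $\mu$ is $(4k-4)$-stable. \qed

\subsection{Proof of Theorem \ref{thm_sub}}

\textbf{Valuations.} Give a hospital a partial order on a set $D'\subseteq D$ of acceptable doctors. For $T\subseteq D$, let $\downarrow\! T$ be the set of doctors in $D'$ who are equal to or below some member of $T\cap D'$. Define
\begin{equation}\label{cover}
v(T)=2\,|\!\downarrow\! T|-|T|.
\end{equation}
This is a coverage function minus an additive cost, so it is submodular.

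The unique best subset of a set $X$ consists of the maximal elements of $X\cap D'$. Indeed, adding a missing maximal element to a subset of $X$ raises its value by at least one. Once all maximal elements are present, any other member only adds a cost. It follows that $v$ is substitutable and that the teams are the antichains in $D'$. A team rejects $d\in D'$ exactly when it contains a doctor above $d$. If the order is linear, the hospital is responsive.

Suppose that all valuations have the form (\ref{cover}) and that $\mu$ is weakly $s$-stable. We say that a hospital \emph{turns away} $d$ if they are a pair as in Definition \ref{def_weak}(ii). A chain meets an antichain at most once, so a hospital with $q$ units has the following properties.
\begin{description}
\item[(A)] It employs at most $q+s$ doctors of any chain.
\item[(B)] If it turns away an acceptable doctor $d$, it employs at least $q$ doctors above $d$.
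\end{description}

\medskip\noindent\textbf{The market.} Set
\[
m=2s+1,\qquad \ell=3s+1,\qquad q=\ell m,\qquad Q=\ell s+m.
\]
Take a complete binary tree in which every path from the root to a leaf has $\ell$ edges. For an internal node $t$, let $R_t$ be the path that goes from the root to $t$, takes the left edge at $t$, and then takes right edges until it reaches a leaf. A path from the root to a leaf that uses a left edge equals $R_t$, where $t$ is the node of its last left turn.

There is a central hospital $h$ with $q$ units. For each internal node $t$, there is a hospital $g_t$ with $Q$ units, there are $q$ singles, and there are $m$ couples. Each couple $(c,c')$ of $t$ and each single $d$ of $t$ have the preferences
\[
(c,c'):\ (h,g_t)\succ(\nul,h)\succ(\nul,\nul),\qquad\qquad d:\ h\succ g_t\succ\nul.
\]
The market has $(2^\ell-1)(\ell+2)m=2^{O(s+1)}$ doctors.

All hospitals have valuations of the form (\ref{cover}). Hospital $g_t$ has a linear order in which the singles of $t$ come first, followed by the $m$ second members $c'$ of the couples of $t$. No other doctor is acceptable to it.

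The order of $h$ is as follows. Put the $m$ first members $c$ of the couples of $t$ on the left edge at $t$, in a chain. Put their $m$ partners $c'$ on the right edge at $t$, also in a chain. The doctors on an edge are above all doctors on the edges descending from it. The singles of $t$ form a chain below all doctors on $R_t$. There are no other relations.

\medskip\noindent\textbf{Loads.} Suppose that $\mu$ is weakly $s$-stable. A member of a couple has at most $\ell m-1<q$ doctors above her in the order of $h$. By (B), $h$ turns away no member of a couple. In particular, every couple obtains one of its first two options.

Let $x_t$ be the number of couples of $t$ that obtain $(h,g_t)$. The \emph{load} of an edge is the number of its doctors employed by $h$. The left edge at $t$ has load $x_t$, and the right edge has load $m-x_t$. Let $L_t$ be the total load of $R_t$, and let $r_t$ be the number of singles of $t$ who are not employed by $h$.

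By (A), we have $L_t+q-r_t\leq q+s$. If $r_t>0$, then $h$ turns away a single of $t$, and (B) gives $L_t+q-r_t\geq q$. Consequently,
\begin{equation}\label{load}
L_t-s\leq r_t\leq L_t.
\end{equation}

\medskip\noindent\emph{Claim 1. If $L_t\geq\ell(s+1)$, then $x_t\leq s$.}

We have $\ell(s+1)=Q+s$, so $r_t\geq Q$ by (\ref{load}). If all these $r_t$ singles work at $g_t$, then $g_t$ employs at least $Q$ singles. Otherwise, one of them is unemployed and is turned away by $g_t$, and (B) gives the same conclusion. By (A), $g_t$ employs at most $s$ other doctors. Hence, $x_t\leq s$.

\medskip\noindent\emph{Claim 2. If $L_t\leq\ell s$, then $x_t=m$.}

Suppose that $x_t<m$, and take a couple $(c,c')$ of $t$ that obtains $(\nul,h)$. It prefers $(h,g_t)$, and $h$ does not turn away $c$. Therefore, $g_t$ turns away $c'$, and by (B) it employs at least $Q$ doctors. But by (\ref{load}), it employs at most $r_t+x_t\leq\ell s+m-1<Q$ doctors. This is a contradiction.

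\medskip\noindent\textbf{Two paths.} The two loads at each internal node add up to $2s+1$. Thus, one edge is \emph{heavy}, with load at least $s+1$, and the other is \emph{light}, with load at most $s$. Consider the path from the root that always takes the heavy edge and the path that always takes the light edge. They leave the root by different edges, so one of them uses a left edge. That path equals $R_t$ for some $t$.

If it is the heavy path, then $L_t\geq\ell(s+1)$, and its left edge at $t$ gives $x_t\geq s+1$. This contradicts Claim 1. If it is the light path, then $L_t\leq\ell s$ and $x_t\leq s<m$. This contradicts Claim 2. Hence, the market has no weakly $s$-stable matching. \qed

\begin{thebibliography}{99}

\bibitem[Aharoni and Fleiner(2003)]{AF03}
Aharoni, R. and T. Fleiner (2003). On a lemma of Scarf. \emph{Journal of Combinatorial Theory, Series B} 87, 72--80.

\bibitem[Beck and Fiala(1981)]{BF81}
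Beck, J. and T. Fiala (1981). ``Integer-making'' theorems. \emph{Discrete Applied Mathematics} 3, 1--8.

\bibitem[Bir\'o et~al.(2016)]{BFI16}
Bir\'o, P., T. Fleiner, and R. W. Irving (2016). Matching couples with Scarf's algorithm. \emph{Annals of Mathematics and Artificial Intelligence} 77, 303--316.

\bibitem[Bousquet et~al.(2019)]{BLT19}
Bousquet, N., W. Lochet, and S. Thomass\'e (2019). A proof of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture. \emph{Journal of Combinatorial Theory, Series B} 137, 316--319.

\bibitem[Che et~al.(2019)]{CKK19}
Che, Y.-K., J. Kim, and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87, 65--110.

\bibitem[Cs\'aji(2026)]{C26}
Cs\'aji, G. (2026). Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

\bibitem[Cs\'aji and Nguyen(2026)]{CN26}
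Cs\'aji, G. and T. Nguyen (2026). Core-stable kidney exchange via altruistic donors. arXiv:2602.10725.

\bibitem[Edmonds(1970)]{E70}
Edmonds, J. (1970). Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 69--87. Gordon and Breach.

\bibitem[Fleiner(2003)]{F03}
Fleiner, T. (2003). A fixed-point approach to stable matchings and some applications. \emph{Mathematics of Operations Research} 28, 103--126.

\bibitem[Fujishige and Tamura(2007)]{FT07}
Fujishige, S. and A. Tamura (2007). A two-sided discrete-concave market with possibly bounded side payments: An approach by discrete convex analysis. \emph{Mathematics of Operations Research} 32, 136--155.

\bibitem[Fujishige and Yang(2003)]{FY03}
Fujishige, S. and Z. Yang (2003). A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research} 28, 463--469.

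\bibitem[Huang(2022)]{H22}
Huang, C. (2022). Two-sided matching with firms' complementary preferences. arXiv preprint.

\bibitem[Kelso and Crawford(1982)]{KC82}
Kelso, A. S. and V. P. Crawford (1982). Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1483--1504.

\bibitem[Kojima et~al.(2018)]{KTY18}
Kojima, F., A. Tamura, and M. Yokoo (2018). Designing matching mechanisms under constraints: An approach from discrete convex analysis. \emph{Journal of Economic Theory} 176, 803--833.

\bibitem[Linhares et~al.(2020)]{LOSZ20}
Linhares, A., N. Olver, C. Swamy, and R. Zenklusen (2020). Approximate multi-matroid intersection via iterative refinement. \emph{Mathematical Programming} 183, 397--418.

\bibitem[Matou\v{s}ek(1999)]{M99}
Matou\v{s}ek, J. (1999). \emph{Geometric Discrepancy}. Springer.

\bibitem[Murota(2003)]{M03}
Murota, K. (2003). \emph{Discrete Convex Analysis}. SIAM.

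\bibitem[Nguyen et~al.(2021)]{NNT21}
Nguyen, H., T. Nguyen, and A. Teytelboym (2021). Stability in matching markets with complex constraints. \emph{Management Science} 67, 7438--7454.

\bibitem[Nguyen and Vohra(2018)]{NV18}
Nguyen, T. and R. Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108, 3154--3169.

\bibitem[Nguyen and Vohra(2019)]{NV19}
Nguyen, T. and R. Vohra (2019). Stable matching with proportionality constraints. \emph{Operations Research} 67, 1503--1519.

\bibitem[Roth and Sotomayor(1990)]{RS90}
Roth, A. E. and M. Sotomayor (1990). \emph{Two-Sided Matching}. Cambridge University Press.

\bibitem[Sands et~al.(1982)]{SSW82}
Sands, B., N. Sauer, and R. Woodrow (1982). On monochromatic paths in edge-coloured digraphs. \emph{Journal of Combinatorial Theory, Series B} 33, 271--275.

\bibitem[Scarf(1967)]{S67}
Scarf, H. (1967). The core of an $N$ person game. \emph{Econometrica} 35, 50--69.

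\bibitem[Schrijver(2003)]{S03}
Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

\bibitem[Song et~al.(2026)]{SNL26}
Song, H., T. Nguyen, and Y.-S. Lin (2026). Matching with committee preferences. arXiv:2602.19009.

\bibitem[Tardos(1985)]{T85}
Tardos, \'E. (1985). Generalized matroids and supermodular colourings. In \emph{Matroid Theory}, 359--382. North-Holland.

\end{thebibliography}

\end{document}
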